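\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\xii{{\boldsymbol\xi}}
\def\etaa{{\boldsymbol\eta}}
\def\zetaa{{\boldsymbol\zeta}}
\def\thetaa{{\boldsymbol\theta}}
\def\vv{{\boldsymbol v}}
\def\yy{{\boldsymbol y}}
\def\zz{{\boldsymbol z}}
\def\ee{{\boldsymbol e}}
\def\eps{\varepsilon}
\def\dd{\,{\rm d}}
\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\M}{{\mathcal M}}

\begin{document}

\title{Asymptotic Expansion of Gaussian Chaos via Taylor's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a standard Gaussian vector $\etaa$ and a $C^{2r+2}$ function $g$,
homogeneous of order $\alpha$, Hashorva, Korshunov and Piterbarg obtained
$r+1$ terms of the expansions at infinity of the tail and the density of
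$g(\etaa)$. The maximum of $g$ on the unit sphere is assumed to be
non-degenerate and attained on a finite set or on a manifold. We give one short
self-contained proof for both cases. Up to an explicit factor and an
exponentially small error, the density at $x$ is an even $C^{2r}$ function of
$x^{-1/\alpha}$, so its expansion is Taylor's formula. The same change of
variables gives the tail asymptotics of elliptical chaos.
\end{abstract}

\section{Introduction and Main Results}

Consider a centered Gaussian vector $\xii$ in $\R^d$, $d\ge2$, and a continuous
function $h:\R^d\to\R$ such that $h(\lambda\zz)=\lambda^\alpha h(\zz)$ for all
$\lambda>0$, where $\alpha>0$. The variable $h(\xii)$ is called a
{\it Gaussian chaos of order} $\alpha$. Since $\xii$ is a linear image in law of
a standard Gaussian vector $\etaa$, it is enough to study $g(\etaa)$, with $g$
continuous and homogeneous of order $\alpha$. Its large values are governed by
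\[
\hat g:=\max_{\vv\in\Sp_{d-1}}g(\vv)
\quad\mbox{and}\quad
\M:=\{\vv\in\Sp_{d-1}:g(\vv)=\hat g\},
\]
where $\Sp_{d-1}$ is the unit sphere. We assume throughout that $\hat g>0$.

For polynomial chaos, tail bounds are due to Hanson and Wright (1971) and
Lata{\l}a (2006), among others. Breitung and Richter (1996) studied expansions
of Gaussian large deviation probabilities with isolated dominating points, and
Barbe (2003) studied leading terms in a more general setting. The expansions
considered here were proved by Hashorva, Korshunov and Piterbarg \cite{HKP}
through the distribution of $g$ on the sphere. In \cite{KPH} the same authors
develop the Laplace method for phases that are minimal on a manifold, and apply
it to Gaussian and Weibullian chaos. Ievlev (2026) treats stratified sets of
minima. Our aim is a direct proof of the main theorems of \cite{HKP} that uses
only calculus and dominated convergence.

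\subsection{The case of a finite set or a manifold}

Suppose that $g$ is $C^2$ near $\M$. For $\vv\in\M$, let $g''_{d-1}(\vv)$ be
the Hessian at $\yy=0$ of the function $\yy\mapsto g(\vv+\yy)$ on the
hyperplane $\vv^\perp$, and put
\[
A(\vv):=I_{d-1}-\frac{g''_{d-1}(\vv)}{\alpha\hat g}.
\]
The non-degeneracy condition is the following.

\begin{description}
\item[(A)] $\M$ is an $m$-dimensional $C^2$ submanifold of $\Sp_{d-1}$ without
boundary, $0\le m\le d-2$, and $A(\vv)$ has rank $n:=d-1-m$ for every
$\vv\in\M$.
\end{description}

Let $D(\vv)$ be the product of the non-zero eigenvalues of $A(\vv)$; they are
positive by Lemma~\ref{l:coord} below. Let ${\rm d}V$ be the volume element of
the compact manifold $\M$. If $m=0$, then $\M$ is finite, $V$ is the counting
measure and $D=\det A$.

\begin{theorem}\label{th:main}
Assume {\rm(A)} and let $g$ be $C^{2r+2}$ in a neighborhood of $\M$, for an
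integer $r\ge0$. Then $g(\etaa)$ has a continuous density $p_{g(\etaa)}$ on
$(0,\infty)$ and, as $x\to\infty$,
\begin{align}
\Pr\{g(\etaa)>x\}&=(x/\hat g)^{\frac{m-1}{\alpha}}e^{-(x/\hat g)^{2/\alpha}/2}
\biggl(\sum_{i=0}^r h_ix^{-2i/\alpha}+o(x^{-2r/\alpha})\biggr),\label{tail}\\
p_{g(\etaa)}(x)&=(x/\hat g)^{\frac{m+1}{\alpha}-1}e^{-(x/\hat g)^{2/\alpha}/2}
\biggl(\sum_{i=0}^r\tilde h_ix^{-2i/\alpha}+o(x^{-2r/\alpha})\biggr),
\label{dens}
\end{align}
where
\begin{equation}\label{h0}
h_0=\frac1{(2\pi)^{\frac{m+1}2}}\int_\M\frac{{\rm d}V}{\sqrt{D(\vv)}},
\qquad \tilde h_0=\frac{h_0}{\alpha\hat g}.
\end{equation}
The coefficients $h_i$ and $\tilde h_i$ are determined by $\alpha$, $\hat g$,
$\M$ and the derivatives of $g$ on $\M$ of order at most $2i+2$.
\end{theorem}

The case $m=0$ contains Theorem~1 of \cite{HKP}, and the case $m\ge1$ contains
Theorem~2 there. Those theorems also require $g$ to be $C^{2r+2}$ on all of
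$\R^d\setminus\{\boldsymbol0\}$ and $\M$ to be $C^{2r+2}$. For $m=0$ they
impose a sign on the determinant of $-A(\vv)$, whereas we only need it to be
non-zero. For $m\ge1$ they express $h_0$ through an $n\times n$ minor of
$-A(\vv)$. That minor has to be taken in an orthonormal basis adapted to the
kernel, and its modulus is then $D(\vv)$.

\subsection{Elliptical chaos}

Now let $\etaa=\chi\zetaa$, where $\chi>0$ and $\zetaa\in\Sp_{d-1}$ are
independent. Put $H(t):=\Pr\{\chi^\alpha>t\}$ and let $x_+$ be the upper
endpoint of $\chi^\alpha$. We write $\chi^\alpha\in GMDA(w,x_+)$ if
$\chi^\alpha$ is in the Gumbel max-domain of attraction with scaling function
$w>0$, that is,
\begin{equation}\label{gumbel}
R_t(s):=\frac{H(t+s/w(t))}{H(t)}\to e^{-s}
\quad\mbox{as }t\uparrow x_+,\mbox{ for every }s\in\R.
\end{equation}

\begin{theorem}\label{th:polar}
Assume {\rm(A)} and let $\chi^\alpha\in GMDA(w,x_+)$. Let $\zetaa$ have a
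density $q$ with respect to the surface measure, continuous and positive near
$\M$. Then, as $t\uparrow x_+$,
\begin{equation}\label{polar}
\Pr\{g(\etaa)>\hat gt\}\sim
\Bigl(\frac{2\pi}{\alpha tw(t)}\Bigr)^{n/2}H(t)
\int_\M\frac{q(\vv)}{\sqrt{D(\vv)}}\dd V,
\end{equation}
and $g(\etaa)/\hat g\in GMDA(w,x_+)$.
\end{theorem}

This is a coordinate-free form of Theorem~3 of \cite{HKP}.
Section~\ref{sec:disc} compares our argument with earlier ones and gives three
examples. The theorems are proved in Sections~\ref{sec:p1} and~\ref{sec:p2}.

\section{Discussion and Examples}\label{sec:disc}

Theorem~\ref{th:main} presents three difficulties. One must get $r+1$ terms
from only $2r+2$ derivatives, show that odd powers of $x^{-1/\alpha}$ are
absent from the sums, and control the remainder along $\M$.

The proof in \cite{HKP} takes seven lemmas. It expands the measure of the set
$\{g>\hat g-t\}$ on the sphere by inverting asymptotic series, first on a line
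and uniformly in a parameter, then around a point, and then around a manifold.
A version of Watson's lemma transfers the result to the tail. Two further
lemmas deal with the density and the Hessian. Quoting a general Laplace
expansion moves this work elsewhere. Under finite smoothness, Fulks and Sather
(1961) and Kirwin (2010) also go through sublevel sets and inversion of series.
The usual proof of the Morse lemma gives a Jacobian of class $C^{2r-1}$, which
is one derivative short.

We expand neither sublevel sets nor integrands. We write the density as an
integral over the sphere, normalize it to a function $F(\eps)$ of
$\eps=(x/\hat g)^{-1/\alpha}$, and allow $\eps$ to be negative. Then $F$ is even
by its definition, and a single domination bound shows that it is $C^{2r}$
across $\eps=0$. This settles the three difficulties together.

The individual tools are known. Polar coordinates are also the starting point
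of \cite{HKP}. Normal coordinates go back to Weyl (1939), and are used for
Laplace integrals by Hwang (1980), Ludewig (2016, Appendix~A) and Ievlev
(2026). Rescaling a Laplace integral and removing odd terms by symmetry is
classical, see e.g.\ Ellis and Rosen (1982). The closest precedent we know for
Lemma~\ref{l:smooth} is Katsevich (2024, Section~5), where the integral near a
single minimum is Taylor expanded in the small parameter in order to obtain
error bounds in high dimension. Our contribution is to combine these tools so
that no remainder of an expansion has to be estimated along $\M$.

\medskip
\textbf{Example 1.} (A second coefficient)
Let $g(\etaa)=\eta_1\eta_2$, so that $\hat g=1/2$ and
$\M=\{\pm(1,1)/\sqrt2\}$. In the notation of Section~\ref{sec:p1}, at both
points and for small $y$ we have $\phi=y^2/(1-y^2)$ and
$a=1/(2\pi(1-y^2))$. Formula \eqref{F} gives
\[
c_0=\frac1{\sqrt\pi},\qquad
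c_1=\frac1\pi\int_\R(y^2-y^4)e^{-y^2}\dd y=-\frac{c_0}4.
\]
Hence the density is $(2\pi x)^{-1/2}e^{-x}(1-1/(8x)+O(x^{-2}))$. This agrees
with its exact value $K_0(x)/\pi$, where $K_0$ is the modified Bessel function.

\medskip
\textbf{Example 2.} (Gaussian determinant)
Let $X$ be a $k\times k$ matrix of independent $N(0,1)$ entries, $k\ge2$, and
let $g=\det$. The inequality of means for the squared singular values gives
$\hat g=k^{-k/2}$ and $\M=k^{-1/2}SO(k)$, so $m=k(k-1)/2$. At
$\vv=k^{-1/2}I_k$ the hyperplane $\vv^\perp$ consists of the traceless matrices
$Y$, and $(A(\vv)Y,Y)=\|Y\|^2+{\rm tr}\,Y^2$. Thus $A(\vv)$ is $0$ on
antisymmetric and $2$ on symmetric matrices. By invariance, (A) holds and
$D\equiv2^n$. The Euclidean volume of $SO(k)$ is
$2^{m/2}\prod_{j=2}^k(2\pi^{j/2}/\Gamma(j/2))$. Therefore
\[
\Pr\{\det X>x\}=
\frac{2^{(k-m-2)/2}\pi^{(k-1)/2}}{\sqrt k\,\prod_{j=1}^k\Gamma(j/2)}\,
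x^{\frac{k-1}2-\frac1k}e^{-kx^{2/k}/2}\bigl(1+O(x^{-2/k})\bigr),
\]
which identifies the constant left unevaluated in \cite[Example~7]{HKP}.

\medskip
\textbf{Example 3.} (Diameter of a Gaussian cloud)
Let $\Delta$ be the diameter of $l\ge2$ independent standard Gaussian points in
$\R^k$. Then $\Delta^2=g(\etaa)$ with $g(\zz)=2\max_{i<j}\|P_{ij}\zz\|^2$, where
$P_{ij}$ projects $(\R^k)^l$ orthogonally onto the subspace on which
$\zz_i=-\zz_j$ and all other blocks vanish. So $\hat g=2$, and $\M$ is the
disjoint union of the unit spheres of these subspaces. Near each sphere $g$ is
quadratic, and $A$ is the restriction of $I-P_{ij}$. Hence (A) holds with
$m=k-1$ and $D\equiv1$, and
\[
\Pr\{\Delta>x\}=\binom l2\frac{(x/2)^{k-2}}{\Gamma(k/2)}\,
e^{-x^2/4}\bigl(1+O(x^{-2})\bigr).
\]
The degeneracy found in \cite[Example~9]{HKP} for $k\ge2$ thus comes only from
the directions tangent to $\M$.

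\section{Proof of Theorem \ref{th:main}}\label{sec:p1}

Let $\Sp_+:=\{\thetaa\in\Sp_{d-1}:g(\thetaa)>0\}$ and let ${\rm d}\thetaa$ be
the surface measure. The letter $C$ stands for finite constants. On the open
cone $\{g>0\}$ define
\[
\phi(\zz):=\frac12\Bigl(\|\zz\|^2\bigl(\hat g/g(\zz)\bigr)^{2/\alpha}-1\Bigr).
\]
This function is as smooth as $g$, constant on rays and non-negative. Its zeros
on the sphere form the set $\M$.

For $\thetaa\in\Sp_+$ and $\rho,u>0$, the inequality
$g(\rho\thetaa)>\hat gu^\alpha$ means that $\rho>u\sqrt{1+2\phi(\thetaa)}$. In
polar coordinates the Gaussian measure is
$(2\pi)^{-d/2}\rho^{d-1}e^{-\rho^2/2}\dd\rho\dd\thetaa$. Substituting
$\rho=t\sqrt{1+2\phi(\thetaa)}$, we get
\begin{equation}\label{p}
\Pr\{g(\etaa)>\hat gu^\alpha\}=\int_u^\infty p(t)\dd t,\qquad
p(t):=\frac{t^{d-1}e^{-t^2/2}}{(2\pi)^{d/2}}
\int_{\Sp_+}(1+2\phi)^{d/2}e^{-t^2\phi}\dd\thetaa.
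\end{equation}
By bounded convergence, $p$ is continuous on $(0,\infty)$.

For $\vv\in\M$, let $N_\vv$ be the $n$-dimensional space of vectors orthogonal
to $\vv$ and to the tangent space $T_\vv\M$. The first lemma collects standard
facts on normal coordinates.

\begin{lemma}\label{l:coord}
Assume {\rm(A)}. For all small $\delta>0$, the following holds on the set of
pairs $(\vv,\yy)$ with $\vv\in\M$, $\yy\in N_\vv$ and $\|\yy\|<\delta$.
\begin{itemize}
\item[\rm(a)] The map $\thetaa=(\vv+\yy)/\|\vv+\yy\|$ is a bijection onto an
open neighborhood $U_\delta\subset\Sp_+$ of $\M$, and
${\rm d}\thetaa=J(\vv,\yy)\dd\yy\dd V$. Here $J(\vv,0)=1$, and $J$ and each of
its derivatives in $\yy$ are continuous and bounded.
\item[\rm(b)] On $N_\vv$, the quadratic form of $\phi''(\vv)$ equals that of
$A(\vv)$ and is positive definite with determinant $D(\vv)$. For some $c>0$,
\begin{equation}\label{taylor}
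\phi(\vv+\yy)=\int_0^1(1-\tau)\bigl(\phi''(\vv+\tau\yy)\yy,\yy\bigr)\dd\tau
\ge c\|\yy\|^2.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take a local $C^2$ parametrization $\vv(s)$ of $\M$ and, by the
Gram--Schmidt process, a $C^1$ orthonormal basis $\ee_1(s),\ldots,\ee_n(s)$ of
$N_{\vv(s)}$. Put $\zz=\vv(s)+\sum_jy_j\ee_j(s)$. The Jacobian of
$(s,y)\mapsto\zz/\|\zz\|$ is
\[
(1+\|y\|^2)^{-d/2}\,|\det(\zz,\partial_s\zz,\ee_1,\ldots,\ee_n)|.
\]
The determinant is a polynomial in $y$ with coefficients continuous in $s$. At
$y=0$ its modulus is ${\rm d}V/{\rm d}s>0$, because $\vv,\ee_1,\ldots,\ee_n$
are orthonormal and orthogonal to $T_\vv\M$. As $\M$ is compact, for small
$\delta$ the map is a local diffeomorphism and $J$ is as stated. If the map
were injective for no $\delta$, there would be pairs
$(\vv_k,\yy_k)\ne(\vv_k',\yy_k')$ with equal images and $\yy_k,\yy_k'\to0$.
Along a subsequence both would tend to the same point $(\vv,0)$, contradicting
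local injectivity.

(b) Every $\vv\in\M$ is a minimum point of $\phi$ with $\phi(\vv)=0$. So
$\nabla\phi(\vv)=0$ and $\phi''(\vv)\ge0$, and the equality in \eqref{taylor}
is Taylor's formula. Differentiating $\nabla\phi=0$ along $\M$ shows that
$\phi''(\vv)$ vanishes on $T_\vv\M$. For $\yy\perp\vv$ we have
$\|\vv+\yy\|^2=1+\|\yy\|^2$ and, since $\vv$ maximizes $g$ on the sphere,
$g(\vv+\yy)=\hat g+\frac12(g''_{d-1}(\vv)\yy,\yy)+o(\|\yy\|^2)$. Hence
\[
\phi(\vv+\yy)=\tfrac12(A(\vv)\yy,\yy)+o(\|\yy\|^2).
\]
Thus $A(\vv)$ is the form $\phi''(\vv)$ restricted to
$\vv^\perp=T_\vv\M\oplus N_\vv$. Having rank $n$, it is positive definite on
$N_\vv$, with determinant $D(\vv)$. The inequality in \eqref{taylor} follows
from the continuity of $\phi''$ and the compactness of $\M$.
\end{proof}

Fix such a $\delta$, so small that the derivatives of $\phi$ up to order $2r+2$
are continuous and bounded within distance $\delta$ of $\M$. On the compact set
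$\Sp_{d-1}\setminus U_{\delta/2}$ the maximum of $g$ is less than $\hat g$, so
$\phi\ge2\kappa$ on $\Sp_+\setminus U_{\delta/2}$ for some $\kappa>0$. Choose
$\psi\in C^\infty(\R)$ with $\psi(s)=(1+2s)^{d/2}$ on $[0,\kappa]$ and $\psi=0$
on $[2\kappa,\infty)$, and define the {\it even} function
\[
F(\eps):=\frac{|\eps|^{-n}}{(2\pi)^{d/2}}
\int_{\Sp_+}\psi(\phi)\,e^{-\phi/\eps^2}\dd\thetaa,\qquad\eps\ne0.
\]
Replacing $(1+2\phi)^{d/2}$ by $\psi(\phi)$ changes the integrand of $p(u)$
only where $\phi>\kappa$. For $u\ge1$ the change there is at most
$Ce^{\phi}e^{-u^2\phi}\le Ce^{-(u^2-1)\kappa}$. Since $d-1=m+n$, we obtain
\begin{equation}\label{pF}
p(u)=u^me^{-u^2/2}\bigl(F(1/u)+O(u^ne^{-\kappa u^2})\bigr)
\quad\mbox{as }u\to\infty.
\end{equation}

\begin{lemma}\label{l:smooth}
The function $F$ extends to a $C^{2r}$ function on $\R$, with $F(0)=h_0$.
\end{lemma}

\begin{proof}
Put $a(\vv,\yy):=(2\pi)^{-d/2}\psi(\phi(\vv+\yy))J(\vv,\yy)$, which vanishes
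for $\delta/2\le\|\yy\|<\delta$. Pass to the coordinates of
Lemma~\ref{l:coord} and replace $\yy$ by $\eps\yy$. For either sign of $\eps$
this multiplies ${\rm d}\yy$ by $|\eps|^n$. So, by \eqref{taylor},
\begin{equation}\label{F}
F(\eps)=\int_\M\int_{N_\vv}a(\vv,\eps\yy)\,e^{-Q}\dd\yy\dd V,\qquad
Q:=\int_0^1(1-\tau)\bigl(\phi''(\vv+\tau\eps\yy)\yy,\yy\bigr)\dd\tau,
\end{equation}
where the integrand is taken to be zero if $\|\eps\yy\|\ge\delta/2$.

The right side makes sense at $\eps=0$ too. For fixed $(\vv,\yy)$ its integrand
is a $C^{2r}$ function of $\eps\in\R$, since $\phi''$ is $C^{2r}$. If
$\|\eps\yy\|<\delta$ and $0\le j\le2r$, then
\[
Q\ge c\|\yy\|^2,\qquad
|\partial_\eps^jQ|\le C\|\yy\|^{j+2},\qquad
|\partial_\eps^j\,a(\vv,\eps\yy)|\le C\|\yy\|^j.
\]
The first bound comes from \eqref{taylor} (by continuity, if $\eps=0$), and the
other two from the chain rule. Hence the integrand and its first $2r$
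derivatives in $\eps$ are bounded by the integrable function
\[
C(1+\|\yy\|)^{6r}e^{-c\|\yy\|^2},
\]
with $C$ independent of $\eps$ and $\vv$. By dominated convergence,
$F\in C^{2r}(\R)$ and \eqref{F} may be differentiated $2r$ times under the
integral sign. Finally,
\[
F(0)=(2\pi)^{-d/2}\int_\M\int_{N_\vv}e^{-(A(\vv)\yy,\yy)/2}\dd\yy\dd V
=(2\pi)^{(n-d)/2}\int_\M\frac{{\rm d}V}{\sqrt{D(\vv)}}=h_0.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{th:main}. The odd derivatives of
the even function $F$ vanish at zero. So \eqref{pF} and Taylor's formula with
Peano's remainder give
\begin{equation}\label{pexp}
p(u)=u^me^{-u^2/2}\biggl(\sum_{i=0}^rc_iu^{-2i}+o(u^{-2r})\biggr),
\qquad c_i:=\frac{F^{(2i)}(0)}{(2i)!}.
\end{equation}
By \eqref{p}, $p_{g(\etaa)}(x)=up(u)/(\alpha x)$ with
$u=(x/\hat g)^{1/\alpha}$. This proves \eqref{dens} with
$\tilde h_i=c_i\hat g^{2i/\alpha}/(\alpha\hat g)$.

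For the tail, put $b_0:=c_0$, $b_i:=c_i+(m+1-2i)b_{i-1}$ for $1\le i\le r$, and
\[
G(u):=u^{m-1}e^{-u^2/2}\sum_{i=0}^rb_iu^{-2i}.
\]
Differentiation shows that $-G'$ also has the expansion \eqref{pexp}, so
$p(u)+G'(u)=o(u^{m-2r}e^{-u^2/2})$. By l'H\^opital's rule,
$\int_u^\infty t^ke^{-t^2/2}\dd t\sim u^{k-1}e^{-u^2/2}$ for every real $k$.
Therefore
\[
\int_u^\infty p(t)\dd t=G(u)+o(u^{m-1-2r}e^{-u^2/2}),
\]
which is \eqref{tail} with $h_i=b_i\hat g^{2i/\alpha}$. Since $b_0=c_0=F(0)$,
we have \eqref{h0}.

The derivative of order $2i$ of \eqref{F} at $\eps=0$ involves only $J$, which
depends on $\M$ alone, and the derivatives of $\phi$ on $\M$ of order at most
$2i+2$. This gives the last assertion of the theorem.\qed

\section{Proof of Theorem \ref{th:polar}}\label{sec:p2}

We use the following standard consequences of \eqref{gumbel}, see Resnick
(1987, Section~1.1). As $t\uparrow x_+$, the convergence in \eqref{gumbel} is
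locally uniform in $s$, and
\begin{equation}\label{w}
tw(t)\to\infty,\qquad w(t+s/w(t))\sim w(t)\quad\mbox{for every }s\in\R.
\end{equation}
We also need a bound of Davis and Resnick (1988, Proposition~1.1): for all $t$
close to $x_+$,
\begin{equation}\label{DR}
R_t(s)\le C(1+s)^{-n},\qquad s\ge0.
\end{equation}
To check it, note that for such $t$ the point $t'=t+n/w(t)$ satisfies
$0<H(t')\le2^{-n}H(t)$ and $w(t')\ge w(t)/2$. Iterating this step $j$ times
moves $t$ by at most $2^jn/w(t)$. So $R_t(2^jn)\le2^{-nj}$, and \eqref{DR}
follows by monotonicity.

Put $\eps:=(\alpha tw(t))^{-1/2}\to0$ and
$\tilde\phi:=((1+2\phi)^{\alpha/2}-1)/\alpha$. Then $\tilde\phi\sim\phi$ as
$\phi\to0$, and $\hat g/g=1+\alpha\tilde\phi$ on $\Sp_+$. Conditioning on
$\zetaa$ gives
\[
\Pr\{g(\etaa)>\hat gt\}=H(t)\int_{\Sp_+}R_t(\tilde\phi/\eps^2)\,q\dd\thetaa.
\]
Take $\delta$ as in Lemma~\ref{l:coord}, so small that on $U_\delta$ the
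density $q$ is bounded and $\tilde\phi\ge\phi/2$. Outside $U_\delta$ the
function $\tilde\phi$ is bounded away from zero, so that part of the integral
is $O(\eps^{2n})$ by \eqref{DR}. After the substitution used in \eqref{F}, the
part over $U_\delta$ equals
\[
\eps^n\int_\M\int_{\yy\in N_\vv,\ \|\eps\yy\|<\delta}
R_t\Bigl(\frac{\tilde\phi(\vv+\eps\yy)}{\eps^2}\Bigr)\,
q\Bigl(\frac{\vv+\eps\yy}{\|\vv+\eps\yy\|}\Bigr)J(\vv,\eps\yy)\dd\yy\dd V.
\]
The integrand tends to $q(\vv)e^{-(A(\vv)\yy,\yy)/2}$. By \eqref{taylor} and
\eqref{DR} it is at most $C(1+\|\yy\|^2)^{-n}$, which is integrable. Dominated
convergence yields \eqref{polar}.

By \eqref{w}, replacing $t$ by $t+s/w(t)$ multiplies $tw(t)$ by $1+o(1)$. Hence
it multiplies the right side of \eqref{polar} by $e^{-s}+o(1)$, which shows
that $g(\etaa)/\hat g\in GMDA(w,x_+)$.\qed

\end{document}
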